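\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\def\bG{\mathbf G}\def\bL{\mathbf L}\def\bM{\mathbf M}\def\bN{\mathbf N}
\def\bS{\mathbf S}\def\bT{\mathbf T}\def\bU{\mathbf U}\def\bZ{\mathbf Z}
\def\bC{\mathbf C}\def\cB{\mathcal B}\def\bs{\backslash}
\def\fg{\mathfrak g}\def\fl{\mathfrak l}\def\fq{\mathfrak q}
\def\ft{\mathfrak t}\def\fm{\mathfrak m}\def\fJ{\mathfrak J}
\def\fP{\mathfrak P}\def\fO{\mathfrak O}

\begin{document}

\title[The dimension formula for distinguished supercuspidals]{A short proof of the dimension formula for distinguished tame supercuspidal representations}
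\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the theorem of Hakim and Murnaghan that computes the space of $G^\theta$-invariant linear forms on a tame supercuspidal representation $\pi$ of a reductive $p$-adic group $G$ with an involution $\theta$. The longest part of the earlier proofs shows that an involution contributing to this space must fix a certain point of the building. We deduce this from the vanishing of a Jacquet module of $\pi$. The proof applies to every nonarchimedean local field of odd residual characteristic, and it does not need Hypothesis C$(\vec{\mathbf G})$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General overview}

Let $F$ be a nonarchimedean local field of odd residual characteristic $p$, let $\bG$ be a connected reductive $F$-group, and put $G=\bG(F)$. Yu \cite{Y} attaches to a generic cuspidal $G$-datum $\Psi=(\vec\bG,y,\rho,\vec\phi)$ a representation $\kappa$ of an open subgroup $K$ such that $\pi=\ind_K^G\kappa$ is irreducible and supercuspidal. Let $\theta$ be an involution of $G$, meaning an $F$-automorphism of $\bG$ of order two. The main theorem of Hakim and Murnaghan \cite[Theorem 5.26]{HM} expresses $\Hom_{G^\theta}(\pi,1)$ in terms of a twist of the depth zero representation $\rho$.

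Their proof draws on most of the first five chapters of \cite{HM}. Hakim and Lansky \cite{HL} later corrected a constant in the statement and refined the formula. The shortest treatment known to us is due to Hakim \cite{H}, who works in characteristic zero with his own version of Yu's construction. As he points out, it quotes substantial parts of \cite{HM}. These include Proposition 4.2, Lemma 5.17 and part of the proof of Proposition 5.20.

The proof given here uses no result from these three papers. It relies on Yu's construction (including the supercuspidality of $\pi$), standard Bruhat--Tits theory, the Schr\"odinger model of the Weil representation, and one fact about quasicharacters of simply connected groups. These inputs are stated in Sections \ref{sec:background} and \ref{sec:Yu}, and none of them concerns involutions. Hypothesis C$(\vec\bG)$, which is assumed in \cite{HM}, is not needed.

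\subsection{The main theorem}

The group $G$ acts on its involutions by $g\cdot\theta=\Int(g)\circ\theta\circ\Int(g)^{-1}$. For a subgroup $C$ of $G$, write $C^\theta$ for the set of fixed points of $\theta$ in $C$. If $\Theta$ and $\Theta'$ are the $G$-orbit and the $K$-orbit of $\theta$, put
$$
\langle\Theta,\Psi\rangle_G=\dim\Hom_{G^\theta}(\pi,1),\qquad
\langle\Theta',\Psi\rangle_K=\dim\Hom_{K^\theta}(\kappa,1).
$$
The first number is a weighted sum of numbers of the second kind. Theorem \ref{main} says that the sum is finite, that every $K$-orbit which contributes contains an involution $\theta$ for which $\Psi$ has a $\theta$-symmetric refactorization, and that for such $\theta$
$$
\langle\Theta',\Psi\rangle_K=\dim\Hom_{K^{0,\theta}}(\rho',\eta'_\theta).
$$
Here $K^0$ is the group on which $\rho$ is defined, $\rho'$ is a twist of $\rho$, and $\eta'_\theta$ is an explicit quadratic character. The theorem also describes the orbits over which one has to sum.

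We prove all five parts of \cite[Theorem 5.26]{HM}, in the form corrected in \cite{HL}. The correction is that the weight $m_K(\Theta')$ must be allowed to depend on the $K$-orbit $\Theta'$; see Remark \ref{weights}.

\subsection{Synopsis of the main proof}

The restriction of $\kappa$ to a certain normal pro-$p$ subgroup $K_+$ is a multiple of a character $\vartheta$. We call $\theta$ \emph{adapted} if it stabilizes $\vec\bG$, fixes $y$ and inverts $\vartheta$. This is essentially the compatibility relation used in \cite{HL}. Suppose that $\lambda$ is a nonzero $K^\theta$-invariant linear form on $\kappa$. There are three main steps.

First, after conjugating by $K$, we may assume that $\theta$ stabilizes $\vec\bG$ (Proposition \ref{levi}). As in \cite[Lemma 5.15]{HM}, we find an element of a dual coset that is negated by $\theta$. We work in a simply connected cover, so that only one of the quasicharacters $\phi_i$ is visible at a time and no refactorization is needed. Hakim \cite{H} uses the derived group to the same end, and Kaletha \cite[\S3.5]{K} uses simply connected groups to remove Hypothesis C$(\vec\bG)$ from the equivalence theorem of \cite{HM}.

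Second, $\theta$ fixes $y$ (Proposition \ref{point}). This is the main simplification. The form $\lambda$ is an eigenvector for $K\cap\theta(K_+)$ (Lemma \ref{eigen}). If $\theta y\ne y$, this makes $\lambda$ invariant under $K\cap N$, where $N$ is the unipotent radical of the parabolic subgroup pointing from $y$ to $\theta y$. Then $\pi$ has a nonzero Jacquet module, which is impossible. This argument replaces Sections 4.1, 4.2 and 5.2 of \cite{HM}, where Heisenberg and Weil representations are studied relative to an involution that does not preserve them. The fixed element constructed in Lemma \ref{eigen} appears, for the depth zero part of $K$, in the proof of \cite[Proposition 5.20]{HM}. Similar unipotent subgroups occur in Fintzen's proof \cite{F} that $\pi$ is supercuspidal; our point is that this analysis need not be repeated in the presence of $\theta$. The use of Mackey's formula to detect Jacquet modules is standard (see, for example, \cite{ST}).

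Third, for adapted $\theta$ we read off the invariant forms in the Schr\"odinger model (Proposition \ref{heis}). This follows \cite[\S\S5.4--5.5]{HM}, except that we never need to compare Yu's special isomorphisms with $\theta$.

Refactorizations enter only when the result is translated into the language of \cite{HM}, and there they are given by a closed formula (Proposition \ref{refactor}).

\section{Algebraic background}\label{sec:background}

Boldface letters denote algebraic groups, ordinary letters their groups of $F$-points, and fraktur letters Lie algebras. Let $Z$ be the center of $G$. Let $v$ be the valuation of $\overline F$ with $v(F^\times)=\mathbb Z$, let $\fO\supset\fP$ be the ring of integers of $F$ and its maximal ideal, and fix a character $\psi$ of $F$ that is trivial on $\fP$ but not on $\fO$.

\subsection{Mackey's formula}

Let $K\supset Z$ be open and compact modulo $Z$, and let $\kappa$ be a smooth representation of $K$. For any closed subgroup $H$ of $G$, decomposing functions according to their support gives
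\begin{equation}\label{mackey}
\Hom_H(\ind_K^G\kappa,1)\cong\prod_{KgH\in K\bs G/H}\Hom_{K\cap gHg^{-1}}(\kappa,1).
\end{equation}

\subsection{Square roots}

An element $c$ of a pro-$p$ group has the square root $c^{1/2}=\lim_n c^{(p^n+1)/2}$. A continuous automorphism that inverts $c$ also inverts $c^{1/2}$, and a character that is trivial on $c$ is trivial on $c^{1/2}$.

\begin{lemma}\label{fixed}
Let $\theta$ be a continuous automorphism of a topological group with $\theta^2=1$, and let $P$ be a $\theta$-stable pro-$p$ subgroup. Then every $\theta$-stable coset $gP$ contains a fixed point.
\end{lemma}

\begin{proof}
The element $c=g^{-1}\theta(g)$ of $P$ is inverted by $\theta$, so $gc^{1/2}$ is fixed.
\end{proof}

\subsection{Buildings and filtrations}

Assume that $\bG$ splits over a tame extension of $F$. We write $\cB(\bG,F)$ for the reduced building, so our $y$ is the point $[y]$ of \cite{HM}. If $\bG'$ is a tame twisted Levi subgroup, $\cB(\bG',F)$ denotes the canonical image in $\cB(\bG,F)$ of the extended building of $\bG'$. The Moy--Prasad filtrations are denoted by $G_{x,t}$, $\fg_{x,t}$ and
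$$
\fg^*_{x,t}=\{\,Y\in\fg^*\mid Y(\fg_{x,(-t)^+})\subset\fP\,\}.
$$
For a root $a$, put $H_a=d\check a(1)$. The first three facts below are standard; see \cite[\S\S1--2]{Y}, \cite[\S1]{A} and \cite[6.4.48]{BT}.

\begin{itemize}
\item[\textbf{B1.}] Any two points of $\cB(\bG',F)$ lie in the apartment of a maximal $F$-split torus $\bS$ of $\bG'$. This lies in the apartment of a maximal $F$-torus $\bT\supset\bS$ of $\bG'$ that splits over a tame Galois extension $E$. The filtrations over $F$ (in positive depth, for the group) are obtained from those over $E$ by taking Galois invariants. For $x,x'$ in the apartment of $\bT$, we have $H_a\in\fg(E)_{x,0}$ and
$$
\bU_a(E)_{x,t}=\bU_a(E)_{x',\,t+a(x'-x)}.
$$
If $\bM\bU$ is a parabolic $E$-subgroup of $\bG'$, then $\cB(\bG',E)=\bU(E)\cdot\cB(\bM,E)$. If $\bM\supset\bT$, the stabilizer of $x$ in $\bU(E)$ is the product of the groups $\bU_a(E)_{x,0}$ that it contains.

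\item[\textbf{B2.}] Let $f\ge0$ be a Galois invariant concave function on the roots and $0$, with $f(0)>0$. Then multiplication, in any order, is a bijection from $\bT(E)_{f(0)}\times\prod_a\bU_a(E)_{x,f(a)}$ onto a group $\bG(E)_{x,f}$, and $H^1(\mathrm{Gal}(E/F),\bG(E)_{x,f})$ is trivial.

\item[\textbf{B3.}] For $t>0$ there are Moy--Prasad isomorphisms
$$
e_x:\fg_{x,t}/\fg_{x,t^+}\to G_{x,t}/G_{x,t^+},\qquad
e_x:\fg_{x,t^+}/\fg_{x,(2t)^+}\to G_{x,t^+}/G_{x,(2t)^+}.
$$
They are compatible with each other, with automorphisms, and with the map from the simply connected cover of the derived group. Over $E$, the coset $e_x(A)$ is represented by the product of the toral and root elements with the same coordinates as $A$; this product does not depend on the point $x$ in the apartment of $\bT$. If $A\in\fg_{x,t}$, $g\in e_x(A)$ and $Y\in\fg^*_{x,u}$, then $\Ad^*(g)Y\equiv Y+\ad^*(A)Y$ modulo $\fg^*_{x,(t+u)^+}$.

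\item[\textbf{B4.}] If $\bL$ is semisimple and simply connected, every quasicharacter of $L$ is trivial on every $L_{x,0^+}$. See \cite[\S3.5]{K}. (Isotropic simple factors are perfect, by the Kneser--Tits property. For an anisotropic factor $\mathrm{SL}_1(D)$, the group $L_{x,0^+}$ is the commutator subgroup, by a theorem of Riehm.)
\end{itemize}

\section{Yu's construction}\label{sec:Yu}

This section only recalls material from \cite{Y}, together with some terminology from \cite{HM}.

\subsection{Cuspidal $G$-data}

A \emph{generic cuspidal $G$-datum} $\Psi=(\vec\bG,y,\rho,\vec\phi)$ consists of the following.
\begin{itemize}
\item A sequence $\bG^0\subsetneq\dots\subsetneq\bG^d=\bG$ of tame twisted Levi subgroups, such that the center of $\bG^0$ is anisotropic modulo that of $\bG$.
\item A point $y\in\cB(\bG^0,F)$. Let $K^0$ be its stabilizer in $G^0$, and put $K^0_+=G^0_{y,0^+}$.
\item An irreducible representation $(\rho,V_\rho)$ of $K^0$, trivial on $K^0_+$, such that $\ind_{K^0}^{G^0}\rho$ is irreducible.
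\item Quasicharacters $\phi_i$ of $G^i$. For $i<d$, $\phi_i$ is generic of depth $r_i$, where $0=r_{-1}<r_0<\dots<r_{d-1}$. The quasicharacter $\phi_d$ is trivial or has depth greater than $r_{d-1}$.
\end{itemize}
Fix a tame maximal torus $\bT$ of $\bG^0$ whose apartment contains $y$. Genericity means that $\phi_i$ is given on $G^i_{y,r_i}$ by $e_y(A)\mapsto\psi(X_i(A))$, for a $\bG^i$-invariant element $X_i\in\fg^{i,*}_{y,-r_i}$ with two properties.
\begin{itemize}
\item[\textbf{GE1.}] $v(X_i(H_a))=-r_i$ for every root $a$ of $\bG^{i+1}$ that is not a root of $\bG^i$.
\item[\textbf{GE2.}] The stabilizer, in the Weyl group of $\bG^{i+1}$, of the class of $X_i|\ft$ in $\ft^*(\overline F)_{-r_i}/\ft^*(\overline F)_{(-r_i)^+}$ is the Weyl group of $\bG^i$.
\end{itemize}
By invariance, \textbf{GE1} holds for every maximal torus of $\bG^i$, and $X_i(H_a)=0$ when $a$ is a root of $\bG^i$. We extend $X_i$ to $\fg^{i+1}$ by zero on the other root spaces. Put
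$$
\chi_i=(\phi_i\phi_{i+1}\cdots\phi_d)\,|\,G^i,\qquad \rho'=\rho\otimes(\chi_0\,|\,K^0).
$$

\begin{definition}
A \emph{refactorization} of $\Psi$ is a tuple $\dot\Psi=(\vec\bG,y,\dot\rho,\vec{\dot\phi})$ such that $\dot\phi_d=1$ if $\phi_d=1$, $\dot\chi_i=\chi_i$ on $G^i_{y,r_{i-1}^+}$ for all $i$, and $\dot\rho'=\rho'$. It is \emph{$\theta$-symmetric} if $\theta y=y$ and, for all $i$, $\theta(\bG^i)=\bG^i$ and $\dot\phi_i\circ\theta=\dot\phi_i^{-1}$.
\end{definition}

\subsection{The inducing representation}

Let $0\le i<d$ and $s_i=r_i/2$. Write $(G^i,G^{i+1})_{x,(t,u)}$ for the group of $F$-points attached by \textbf{B2} to the function equal to $t$ on $0$ and on the roots of $\bG^i$, and to $u$ on the other roots of $\bG^{i+1}$. It does not depend on the torus used. Let
$$
J^{i+1}\supset J^{i+1}_+\supset J^{i+1}_{++}
$$
be these groups for $x=y$ and $(t,u)=(r_i,s_i)$, $(r_i,s_i^+)$, $(r_i^+,s_i^+)$, respectively. Put
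$$
K^{i+1}=K^iJ^{i+1}=K^iG^{i+1}_{y,s_i},\qquad K^{i+1}_+=K^i_+J^{i+1}_+=K^i_+G^{i+1}_{y,s_i^+},
$$
and $K=K^d$, $K_+=K^d_+$. The group $K^i$ normalizes $J^{i+1}$ and contains $G^i\cap J^{i+1}=G^i_{y,r_i}$. The pro-$p$ group $K_+$ is normal in $K$.

Let $\zeta_i$ be the character $e_y(A)\mapsto\psi(X_i(A))$ of $J^{i+1}_+$. It is trivial on $J^{i+1}_{++}$. The $\mathbb F_p$-vector space $W_i=J^{i+1}/J^{i+1}_+$ carries the nondegenerate symplectic form $\langle a,b\rangle=\zeta_i([a,b])$, which $K^0$ preserves. Yu defines a Heisenberg representation $\tau_i$ of $J^{i+1}$, which is $\zeta_i$-isotypic on $J^{i+1}_+$, and a Weil representation $\omega_i$ of $\mathrm{Sp}(W_i)$ on the same space $V_i$. We need only the Schr\"odinger model (\cite[Theorem 2.4]{G}, with the correction recorded in \cite{F}):
\begin{itemize}
\item[\textbf{W.}] Given a polarization $W_i=W^+\oplus W^-$, there is a basis $(\delta_w)_{w\in W^-}$ of $V_i$ as follows. If $j\in J^{i+1}$ has image $u\in W^+$, then $\tau_i(j)\delta_w=\alpha(j)\langle u,w\rangle\delta_w$ for a scalar $\alpha(j)$ independent of $w$. If $m\in\mathrm{Sp}(W_i)$ preserves $W^+$ and $W^-$, then $\omega_i(m)\delta_w=\det(m|W^+)^{(p-1)/2}\,\delta_{mw}$, the coefficient being read as $\pm1$.
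\end{itemize}

The representation $\kappa$ acts on $V=V_\rho\otimes V_0\otimes\dots\otimes V_{d-1}$. An element $k\in K^0$ acts by $\rho'(k)\otimes\omega_0(k)\otimes\dots\otimes\omega_{d-1}(k)$. An element $j\in J^{i+1}$ acts by $\chi_{i+1}(j)\tau_i(j)$ on the factor $V_i$ and by the identity on the other factors. Thus $K_+$ acts through a $K$-invariant character $\vartheta$, and
\begin{equation}\label{vartheta}
\vartheta=\chi_0\ \text{ on }K^0_+,\qquad
\vartheta=\zeta_i\chi_{i+1}\ \text{ on }J^{i+1}_+,\qquad
\vartheta=\chi_{i+1}\ \text{ on }J^{i+1}_{++}.
\end{equation}
The representation $\pi=\ind_K^G\kappa$ is irreducible and supercuspidal (\cite[Theorem 15.1]{Y}, \cite[Theorem 3.1]{F}).

Let $\bL^{i+1}$ be the simply connected cover of the derived group of $\bG^{i+1}$. Define $\widetilde J^{i+1}_+$ and $\widetilde J^{i+1}_{++}$ in $L^{i+1}$ as above, using the preimage of $\bG^i$. They map into $J^{i+1}_+$ and $J^{i+1}_{++}$. By \eqref{vartheta} and \textbf{B4},
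\begin{equation}\label{pullback}
\text{the pullback of $\vartheta$ to $\widetilde J^{i+1}_+$ is }\ e_y(A)\mapsto\psi(X_i(A)),
\end{equation}
where $X_i$ also denotes the pullback of $X_i$ to $\fl^{i+1}$. An involution that stabilizes $\bG^{i+1}$ lifts uniquely to $\bL^{i+1}$.

\section{Distinguished tame supercuspidal representations}

Fix a generic cuspidal $G$-datum $\Psi$.

\begin{definition}
An involution $\theta$ is \emph{adapted} to $\Psi$ if $\theta(\bG^i)=\bG^i$ for all $i$, $\theta y=y$, and $\vartheta\circ\theta=\vartheta^{-1}$.
\end{definition}

The first two conditions imply that $\theta$ stabilizes all the subgroups attached to $\Psi$ above, so the third makes sense.

\subsection{Stabilizing the Levi sequence}

\begin{proposition}\label{levi}
If $\vartheta$ is trivial on $K_+^\theta$, then some involution in the $K$-orbit of $\theta$ stabilizes every $\bG^i$.
\end{proposition}

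The proof uses a lemma on generic elements. Fix $i<d$. Put $\bL=\bL^{i+1}$, $X=X_i$, $r=r_i$ and $s=s_i$. Let $\bL'$ be the preimage of $\bG^i$ in $\bL$; it is the centralizer of its maximal central torus $\bZ'$. Write $\fl=\fl'\oplus\fq$, where $\fq$ is the sum of the nontrivial weight spaces of $\bZ'$, and dually $\fl^*=\fl'^*\oplus\fq^*$. Part (1) of the lemma is \cite[Lemma 8.6]{Y}. We recall its proof because only \textbf{GE1} is available in $\bL$.

\begin{lemma}\label{generic}
Let $\Omega=X+\fl'^*_{y,(-r)^+}$.
\begin{enumerate}
\item Every element of $\Omega+\fq^*_{y,-s}$ is $L_{y,s}$-conjugate to an element of $\Omega$.
\item Let $\theta$ be an $F$-automorphism of $\bL$ with $\theta^2=1$. If $\theta Y=-Y$ for some $Y\in\Omega$, then $\theta(\bL')=\bL'$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a Chevalley basis, the map $A\mapsto\ad^*(A)X$ sends the root vector for $a$ to $\pm X(H_a)$ times the linear form dual to the root vector for $-a$. By \textbf{GE1}, it is therefore a bijection $\fq_{y,t}\to\fq^*_{y,t-r}$ for every $t$.

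(1) Let $Y\in\Omega+\fq^*_{y,t-r}$ with $t\ge s$. Choose $A\in\fq_{y,t}$ such that $-\ad^*(A)X$ is the $\fq^*$-component of $Y$, and choose $g\in e_y(A)$. By \textbf{B3}, $\Ad^*(g)Y\in\Omega+\fq^*_{y,(t-r)^+}$. Iterate, starting from $t=s$, and pass to the limit.

(2) Since $\bZ'$ fixes $Y$, the map $A\mapsto\ad^*(A)Y$ sends $\fl'$ to $\fl'^*$ and $\fq$ to $\fq^*$. It is injective on $\fq$, because it agrees with $A\mapsto\ad^*(A)X$ on the graded pieces of the filtration. So its kernel lies in $\fl'$. Let $\bC$ be the reduced identity component of the stabilizer of $Y$ in $\bL$ over $\overline F$. It contains $\bZ'$ and $\theta(\bZ')$. The torus $\bZ'$ acts trivially on the Lie algebra of $\bC$, so it is central in $\bC$. Hence $\theta(\bZ')\subset\bL'$.

Let $E$ be a tame Galois extension that splits $\bL'$. The $\theta$-stable group $\bM=\bL'\cap\theta(\bL')$ is the centralizer in $\bL'$ of the $E$-split torus $\theta(\bZ')$. It is thus a Levi factor of a parabolic $E$-subgroup $\bM\bU$ of $\bL'$. The linear form $R=Y-X$ is fixed by $\theta(\bZ')$, so it vanishes on the Lie algebra of $\bU$. By \textbf{B1}, write $y=ux$ with $u\in\bU(E)$ and $x\in\cB(\bM,E)$. For $H\in\fm(E)_{x,0}$ we have $R(H)=R(\Ad(u)H)$ and $\Ad(u)H\in\fl'(E)_{y,0}$, whence $v(R(H))>-r$.

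It follows that if $\bT'$ is an $E$-split maximal torus of $\bM$ whose apartment contains $x$, and $a$ is a root of $\bT'$ in $\bL$, then
$$
a\text{ is a root of }\bL'\iff v(Y(H_a))>-r.
$$
Choose $\bT'$ so that its apartment contains both $x$ and $\theta x$. This criterion then applies to both $\bT'$ and $\theta(\bT')$. Since $Y(H_{\theta a})=-Y(H_a)$, we see that $a$ is a root of $\bL'$ if and only if $\theta a$ is. Therefore $\theta(\bL')=\bL'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{levi}]
The hypothesis depends only on the $K$-orbit of $\theta$. By descending induction, assume that $\theta$ stabilizes $\bG^{i+1},\dots,\bG^d$, and lift it to $\bL$. Let $\fJ=\fl'_{y,r}\oplus\fq_{y,s^+}$ be the lattice corresponding to $\widetilde J^{i+1}_+$, and let $A\in\fJ^\theta$.

Then $A\in\fl_{y,s^+}\cap\fl_{\theta y,s^+}$. Using a torus whose apartment contains $y$ and $\theta y$, we see from \textbf{B3} that the cosets $e_y(A)$ and $e_{\theta y}(A)$, of $L_{y,r^+}$ and $L_{\theta y,r^+}$ respectively, meet over $E$. They also meet over $F$, since $\bL(E)_{y,r^+}\cap\bL(E)_{\theta y,r^+}$ has trivial $H^1$ by \textbf{B2}. As $\theta$ interchanges the two cosets, their intersection contains a fixed point, by Lemma \ref{fixed}. So $\psi(X(A))=1$, by \eqref{pullback} and the hypothesis.

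Since $\fJ^\theta$ is an $\fO$-module, this gives $X(\fJ^\theta)\subset\fP$. Moreover $\fJ^\theta$ is a direct summand of $\fJ$, so $X|\fJ^\theta$ extends to a linear form $X'$ on $\fl$ with $X'(\fJ)\subset\fP$. The form $Y=X-X'$ lies in $\Omega+\fq^*_{y,-s}$ and vanishes on $\fl^\theta$, so $\theta Y=-Y$. By Lemma \ref{generic}, a conjugate of $\theta$ by $L_{y,s}$ stabilizes $\bL'$, and hence $\bG^i$. The image of $L_{y,s}$ lies in $K\cap G^{i+1}$, so this conjugate lies in the $K$-orbit of $\theta$ and still stabilizes $\bG^{i+1},\dots,\bG^d$.
\end{proof}

\subsection{Fixing the point in the building}

\begin{lemma}\label{eigen}
Let $\theta$ be any involution and let $\lambda\in\Hom_{K^\theta}(\kappa,1)$. If $a\in K$ and $\theta(a)\in K_+$, then $\lambda\circ\kappa(a)=\vartheta(\theta(a))^{-1}\lambda$.
\end{lemma}

\begin{proof}
Put $b=\theta(a)$ and $c=b^{-1}a^{-1}ba$. Then $c\in K_+$, $\vartheta(c)=1$ and $\theta(c)=c^{-1}$. The element $h=abc^{1/2}$ of $K$ satisfies $\theta(h)=bac^{-1/2}=h$. Hence $\lambda=\lambda\circ\kappa(h)=\vartheta(b)\,\lambda\circ\kappa(a)$.
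\end{proof}

\begin{proposition}\label{point}
If $\theta$ stabilizes every $\bG^i$ and $\Hom_{K^\theta}(\kappa,1)\ne0$, then $\theta$ is adapted.
\end{proposition}

\begin{proof}
Let $\lambda$ be a nonzero element of $\Hom_{K^\theta}(\kappa,1)$. If $\theta y=y$, then Lemma \ref{eigen} applies to all $a\in K_+$ and gives $\vartheta\circ\theta=\vartheta^{-1}$. So suppose that $\theta y\ne y$.

Choose tori $\bS\subset\bT'$ in $\bG^0$ as in \textbf{B1}, for the points $y$ and $\theta y$. The roots $a$ of $\bT'$ with $a(\theta y-y)\ge0$ define a proper parabolic $F$-subgroup $\bM\bN$ of $\bG$. Let $\bM\overline\bN$ be its opposite. We first note that
\begin{equation}\label{KN}
K\cap N=(K^0\cap N)(J^1\cap N)\cdots(J^d\cap N).
\end{equation}
Indeed, let $n\in K^{i+1}\cap N$. By \textbf{B2}, $n=k\,\bar n\,m\,n_1$, where $k\in K^i$ and $\bar n$, $m$, $n_1$ are elements of $J^{i+1}$ lying in $\overline N$, $M$, $N$. Then $k=(nn_1^{-1})\,m^{-1}\,\bar n^{-1}$. Factorization in $\bN\bM\overline\bN$ is unique and $\bG^i$ is the centralizer of a subtorus of $\bT'$, so $nn_1^{-1}\in G^i\cap K^{i+1}=K^i$. Now \eqref{KN} follows by induction.

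For a root $a$ of $\bN$ we have $\bU_a(E)_{y,t}\subset\bU_a(E)_{\theta y,t^+}$. Therefore
$$
K^0\cap N\subset G^0_{\theta y,0^+}=\theta(K^0_+),\qquad
J^{i+1}\cap N\subset(G^i,G^{i+1})_{\theta y,(r_i^+,s_i^+)}=\theta(J^{i+1}_{++}).
$$
Let $n$ lie in the factor of \eqref{KN} with superscript $i$. Then $\theta(n)\in K_+$, and $\vartheta(\theta(n))=\chi_i(\theta(n))$ by \eqref{vartheta}. This value is $1$, because $\chi_i\circ\theta$ is a quasicharacter of $G^i$ and the conjugates of $n$ by $S\subset G^i$ accumulate at $1$.

By Lemma \ref{eigen}, $\lambda$ is invariant under $K\cap N$. Formula \eqref{mackey} with $H=N$ now gives $\Hom_N(\pi,1)\ne0$. This contradicts the supercuspidality of $\pi$.
\end{proof}

\subsection{Application of the Schr\"odinger model}

Let $\theta$ be adapted. It acts on each $W_i$, with $(\pm1)$-eigenspaces $W_i^\pm$ that are stable under $K^{0,\theta}$. The quadratic character of \cite[\S5.6]{HM} is
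$$
\eta'_\theta(k)=\prod_{i=0}^{d-1}\det(k|W_i^+)^{(p-1)/2},\qquad k\in K^{0,\theta}.
$$

\begin{proposition}\label{heis}
If $\theta$ is adapted, then $\Hom_{K^\theta}(\kappa,1)\cong\Hom_{K^{0,\theta}}(\rho',\eta'_\theta)$.
\end{proposition}

\begin{proof}
Since $\chi_{i+1}$ is trivial on commutators, the form on $W_i$ is $\langle a,b\rangle=\vartheta([a,b])$. So $\theta$ inverts this form, and $W_i=W_i^+\oplus W_i^-$ is a polarization. Take the basis $(\delta_w)$ of $V_i$ given by \textbf{W}. By Lemma \ref{fixed}, $J^{i+1,\theta}/J^{i+1,\theta}_+=W_i^+$. The character $\vartheta$ is trivial on the pro-$p$ group $J^{i+1,\theta}_+$, because its square is. Hence $J^{i+1,\theta}$ acts on $\delta_0$, via $\chi_{i+1}\tau_i$, by a character of $W_i^+$. This character equals $\langle\,\cdot\,,w_i\rangle^{-1}$ for a unique $w_i\in W_i^-$. By \textbf{W}, the vectors of $V_i$ fixed by $J^{i+1,\theta}$ are the multiples of $\delta_{w_i}$. So the compact group $P=J^{1,\theta}\cdots J^{d,\theta}$ has fixed space
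$$
V^P=V_\rho\otimes\delta_{w_0}\otimes\dots\otimes\delta_{w_{d-1}}.
$$
The group $K^{0,\theta}$ normalizes $P$, so it preserves $V^P$. By \textbf{W}, it must then fix each $w_i$, and it acts on $V^P$ by $\rho'\otimes\eta'_\theta$.

Finally, $K^\theta=K^{0,\theta}P$. To see this, let $g\in K^{i+1,\theta}$. The set $K^i\cap gJ^{i+1}$ is a $\theta$-stable coset of $G^i_{y,r_i}$, so it contains a fixed point, and $g\in K^{i,\theta}J^{i+1,\theta}$. Restriction to $V^P$ therefore identifies $\Hom_{K^\theta}(\kappa,1)$ with $\Hom_{K^{0,\theta}}(\rho'\otimes\eta'_\theta,1)$.
\end{proof}

\subsection{Adapted involutions}

We now relate adapted involutions to refactorizations, and to each other.

\begin{proposition}\label{refactor}
An involution $\theta$ is adapted if and only if $\Psi$ has a $\theta$-symmetric refactorization. The latter can then be chosen to be a generic cuspidal $G$-datum with the same depths as $\Psi$.
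\end{proposition}

\begin{proof}
Suppose that $\dot\Psi$ is a $\theta$-symmetric refactorization. We must show that the character $\beta=\vartheta\cdot(\vartheta\circ\theta)$ of $K_+$ is trivial. It is trivial on $K^0_+$, where $\vartheta=\chi_0=\dot\chi_0$. By \eqref{pullback}, it is also trivial on the image $D$ of the $\theta$-stable group $\widetilde J^{i+1}_{++}$. The map $\bL^{i+1}\to\bG^{i+1}$ identifies the filtered root groups. So, by \textbf{B3}, for $t>s_i$ the quotient $G^{i+1}_{y,t}/G^{i+1}_{y,t^+}$ is generated by $G^i_{y,t}$ and $D\cap G^{i+1}_{y,t}$. Thus, if $\beta$ is trivial on $K^i_+$, descending induction on $t$ shows that it is trivial on $G^{i+1}_{y,s_i^+}$, and hence on $K^{i+1}_+$.

Conversely, suppose that $\theta$ is adapted. Choose an integer $n$ with $2n\equiv1$ modulo $p$ and modulo the orders of the characters $\phi_i|G^i_{y,0^+}$, which are powers of $p$. Put
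$$
\dot\phi_i=\bigl(\phi_i\cdot(\phi_i\circ\theta)^{-1}\bigr)^n,\qquad
\dot\rho=\rho\otimes(\chi_0\dot\chi_0^{-1}|K^0).
$$
Clearly $\dot\phi_i\circ\theta=\dot\phi_i^{-1}$. On $G^i_{y,r_{i-1}^+}$ we have $\chi_i=\vartheta$ by \eqref{vartheta}, and so $\dot\chi_i=\chi_i^{2n}=\chi_i$ there. Thus $\dot\Psi$ is a $\theta$-symmetric refactorization, and $\dot\rho$ and $\dot\phi_d$ satisfy the conditions on a datum.

It remains to check that $\dot\phi_i$ is generic of depth $r_i$ for $i<d$. It is trivial on $G^i_{y,r_i^+}$, and on $G^i_{y,r_i}$ it is given by the $\bG^i$-invariant element $X_i-C$, where $C=\frac12(X_i+\theta X_i)$. Since $\theta$ inverts $\vartheta$, \eqref{pullback} shows that $C$ pulls back to an element of $\fl^{i+1,*}_{y,(-r_i)^+}$. Hence $v(C(H_a))>-r_i$ for every root $a$ of $\bG^{i+1}$. This gives \textbf{GE1} for $X_i-C$. The reflection in $a$ changes $C|\ft$ by $C(H_a)\,da$, so the class of $C|\ft$ is invariant under the Weyl group of $\bG^{i+1}$. This gives \textbf{GE2}.
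\end{proof}

\begin{proposition}\label{orbits}
Let $\theta$ be adapted and let $g\in G$. Then $g\cdot\theta$ is adapted if and only if $g\theta(g)^{-1}\in K^0$.
\end{proposition}

\begin{proof}
Put $c=g\theta(g)^{-1}$, so that $g\cdot\theta=\Int(c)\circ\theta$. This involution is adapted exactly when $c$ normalizes each $\bG^i$ and fixes $y$ and $\vartheta$. Elements of $K^0$ have these properties.

Conversely, suppose that $c$ has them, and assume inductively that $c\in G^{i+1}$. Then $c$ fixes $\chi_{i+1}$, and hence $\zeta_i$. So the $\bG^i$-invariant element $\Ad^*(c)X_i$ is congruent to $X_i$ modulo $\fg^{i,*}_{y,(-r_i)^+}$. Choose $h\in\bG^i(\overline F)$ such that $hc$ normalizes $\bT$. As $\Ad^*(hc)X_i=\Ad^*(c)X_i$, condition \textbf{GE2} gives $hc\in\bG^i(\overline F)$, and so $c\in G^i$. In the end $c\in G^0$, and $c\in K^0$ because it fixes $y$.
\end{proof}

\subsection{Finiteness results}

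\begin{lemma}\label{finite}
Let $\theta$ be an involution and let $Q$ be a $\theta$-stable closed subgroup with $Z\subset Q\subset K^0$. Then $Q$ has finitely many orbits on $\{\,c\in Q\mid c\,\theta(c)=1\,\}$ for the action $c\mapsto qc\,\theta(q)^{-1}$.
\end{lemma}

\begin{proof}
Let $\Lambda\subset Z$ consist of the values at a fixed uniformizer of the central $F$-cocharacters of $\bG$. This group is discrete, torsion free, $\theta$-stable and cocompact in $Q$. The group $P=Q\cap K^0_+\cap\theta(K^0_+)$ is an open, normal, $\theta$-stable pro-$p$ subgroup of $Q$. So $\Lambda\cap P=1$, and $\Lambda^2P$ has finite index in $Q$. It suffices to show that two elements $c$ and $c'=a^2xc$ of our set, with $a\in\Lambda$ and $x\in P$, lie in the same orbit. The equation
$$
1=c'\theta(c')=(a\theta(a))^2\cdot x\,c\theta(x)c^{-1}
$$
forces $\theta(a)=a^{-1}$ and $c\theta(x)c^{-1}=x^{-1}$. Hence $c'=qc\,\theta(q)^{-1}$ for $q=ax^{1/2}$.
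\end{proof}

\subsection{Dimension formulas}

Let $\Theta$ be a $G$-orbit of involutions and let $\Theta^K$ be the set of $K$-orbits in $\Theta$. For $\theta\in\Theta'\in\Theta^K$, let $G_\theta$ be the stabilizer of $\theta$ in $G$, and put
$$
m_K(\Theta')=[\,G_\theta:(K\cap G_\theta)\,G^\theta\,].
$$
In \cite{HM}, the dimensions below are attached to an equivalence class $\xi$ of data. Here $\Psi$ may be any member of that class.

\begin{theorem}\label{main}
Let $\Psi$ be a generic cuspidal $G$-datum.
\begin{enumerate}
\item $\langle\Theta,\Psi\rangle_G=\sum_{\Theta'\in\Theta^K}m_K(\Theta')\,\langle\Theta',\Psi\rangle_K$.
\item All the numbers in (1) are finite, and only finitely many summands are nonzero.
\item If $\theta\in\Theta'\in\Theta^K$ and $\Psi$ has a $\theta$-symmetric refactorization, then
$$
\langle\Theta',\Psi\rangle_K=\dim\Hom_{K^{0,\theta}}(\rho',\eta'_\theta).
$$
\item If $\theta\in\Theta'\in\Theta^K$ and $\langle\Theta',\Psi\rangle_K\ne0$, there are $k\in K$ and a generic refactorization $\dot\Psi$ of $\Psi$ such that $\dot\Psi$ is $(k^{-1}\cdot\theta)$-symmetric. Equivalently, the conjugate datum ${}^k\dot\Psi$ is $\theta$-symmetric.
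\item Suppose that $\theta\in\Theta$ and that $\Psi$ has a $\theta$-symmetric refactorization; such a $\theta$ exists whenever $\langle\Theta,\Psi\rangle_G\ne0$. Take a maximal family of elements $g_j\in G$ such that $g_j\theta(g_j)^{-1}\in K^0$ and the involutions $\theta_j=g_j\cdot\theta$ lie in distinct $K$-orbits $\Theta'_j$. This family is finite, and
$$
\Hom_{G^\theta}(\pi,1)\cong\bigoplus_j\Hom_{K^{0,\theta_j}}(\rho',\eta'_{\theta_j})^{\oplus m_K(\Theta_j')}.
$$
In particular, $\langle\Theta,\Psi\rangle_G=\sum_jm_K(\Theta_j')\,\langle\Theta'_j,\Psi\rangle_K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (3) follows from Propositions \ref{refactor} and \ref{heis}.

If $\langle\Theta',\Psi\rangle_K\ne0$, then $\vartheta$ is trivial on $K_+^\theta$ for $\theta\in\Theta'$. By Propositions \ref{levi} and \ref{point}, $\Theta'$ contains an adapted involution. Proposition \ref{refactor} then gives (4).

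Next we count orbits. Suppose that $\theta\in\Theta$ is adapted. By Proposition \ref{orbits}, the $K$-orbits in $\Theta$ containing an adapted involution are exactly the orbits $\Theta_j'$ of (5). If $g\theta(g)^{-1}$ and $g'\theta(g')^{-1}$ lie in the same twisted $K^0$-orbit, then $g'\in K^0gG^\theta$, so $g\cdot\theta$ and $g'\cdot\theta$ lie in the same $K$-orbit. Lemma \ref{finite} with $Q=K^0$ therefore shows that there are finitely many $\Theta_j'$. So only finitely many of the numbers $\langle\Theta',\Psi\rangle_K$ are nonzero. Each is finite, since $\kappa$ is finite dimensional.

Now let $\theta\in\Theta$ be arbitrary. The map $g\mapsto g\theta(g)^{-1}$ is a homomorphism $G_\theta\to Z$ with kernel $G^\theta$, and its values are inverted by $\theta$. Since $Z\subset K\cap G_\theta$, Lemma \ref{finite} with $Q=Z$ shows that $m_K(K\cdot\theta)$ is finite.

Apply \eqref{mackey} with $H=G^\theta$. The factor indexed by $KgG^\theta$ is $\Hom_{K^{g\cdot\theta}}(\kappa,1)$. Given $\Theta'\in\Theta^K$, choose $\theta'=g_0\cdot\theta$ in $\Theta'$. The double cosets $KgG^\theta$ with $g\cdot\theta\in\Theta'$ are those contained in $KG_{\theta'}g_0$. They are parametrized by $(K\cap G_{\theta'})\bs G_{\theta'}/G^{\theta'}$, so there are $m_K(\Theta')$ of them. This proves (1) and (2). Part (5) follows on applying Proposition \ref{heis} to each $\theta_j$.
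\end{proof}

\begin{remark}\label{weights}
The statement printed in \cite{HM} has one constant $m_K(\Theta)$, defined as the common value of the $m_K(\Theta')$. When a common value exists, Theorem \ref{main} is exactly that statement. Hakim and Lansky \cite[\S3.1]{HL}, following a report by Stevens, observed that the argument for its existence is flawed.

A common value need not exist. Let $G=\mathrm{SL}_2(F)$ with $-1$ a nonsquare in $F$, let $K=\mathrm{SL}_2(\fO)$ be the stabilizer of the vertex $y$, and let $\theta$ be conjugation by $\mathrm{diag}(1,-1)$. Then $G^\theta$ is the diagonal torus and $G_\theta$ is its normalizer. An antidiagonal element of $G$ has square $-1$, so it fixes just one vertex of the tree, and this vertex lies in the standard apartment. Hence $m_K(K\cdot\theta)=1$, whereas $m_K(Kg^{-1}\cdot\theta)=2$ if $gy$ lies off that apartment.
\end{remark}

\end{document}
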